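\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}{Hypothesis}
\renewcommand{\thecondition}{\Alph{condition}}
\newtheorem{rem}[lemma]{Remark}
\allowdisplaybreaks

\begin{document}

\title{The Kramers problem for general small Markov perturbations:\\ Freidlin--Wentzell theory without moment, scaling\\ or controllability assumptions}
\author{Claude}
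\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We perturb an ordinary differential equation by Markov noise whose diffusion matrix, jump sizes and jump intensities all depend on the state. Apart from Lipschitz conditions, the noise is only required to tend to zero. Its tails and its dependence on the small parameter are arbitrary, and it may be degenerate. From the generator we compute a speed and an action functional, prove matching large deviations bounds for the paths, and determine the time and location of the first exit from a neighborhood of a stable equilibrium. Along subsequences the action converges, and its limit always has three ingredients: the local cost of a small accelerated L\'evy process, a convex constraint on the momentum, and a cost for macroscopic jumps.
\end{abstract}

\noindent\textbf{Keywords:} Freidlin--Wentzell theory; large deviations; L\'evy-type processes; state dependent intensity; first exit time; first exit location; degenerate noise.

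\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 60F10; 60J76; 60H10; 60J25.

\section{Introduction and main results}

\subsection{Introduction}

This article treats the Kramers problem for the jump diffusions
\begin{equation}\label{sde}
X^{\e,x}_t=x+\int_0^t b_\e(X^{\e,x}_s)\,ds+\int_0^t\Sigma_\e(X^{\e,x}_s)\,dW_s+\int_0^t\!\!\int G_\e(X^{\e,x}_{s-},z)\,\tilde N^\e(ds,dz)
\end{equation}
in $\RR^d$, where the marks $z$ arrive with an intensity that depends on the current state. Up to the regularity of the coefficients, this is the general Markov process of L\'evy type. As $\e\to0$ the drift tends to a vector field $b$ with a stable equilibrium at $0$, and the noise vanishes in a way that we do not prescribe. Given a neighborhood $D$ of $0$, we ask for the behavior of
\[
\sigma^\e(x):=\inf\{t\geq0 \mid X^{\e,x}_t\notin D\}\qquad\text{and}\qquad X^{\e,x}_{\sigma^\e(x)}.
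\]

The question comes from reaction rate theory \cite{Kr}, and it has been answered one class of noise at a time. Brownian noise, and jumps of size $\e$ at rate $1/\e$ with all exponential moments, belong to the theory of Freidlin and Wentzell \cite{FW,We}; see \cite{BDM,DEW,FK} for other approaches to the large deviations principle (LDP). Our starting point is the work of de Oliveira Gomes and H\"ogele \cite{GH}, continued in \cite{CG}. They solve the Kramers problem for such accelerated L\'evy noise under a Gaussian moment condition. For infinite intensity or nonlinear jump coefficients they also assume a controllability property. They point out that a general large deviations theory for diffusions with jumps is lacking.

Outside this scaling the known answers look quite different. Regularly varying jumps give polynomial exit times \cite{Go,IP,Pa,WR}. For one-dimensional additive noise $\e L$ with Weibull tails of index $\alpha$, Imkeller, Pavlyukevich and Wetzel \cite{IPW} found the logarithmic rates $\e^{-\alpha}$ for $\alpha<1$ and $\e^{-1}|\ln\e|^{1-1/\alpha}$ for $\alpha>1$. For the paths of L\'evy processes there are separate theorems for exponential \cite{LS}, Weibull \cite{BBRZ}, lognormal \cite{SR} and regularly varying tails \cite{RBZ}. Competition between continuous motion and jumps appears in the formal analysis of exponential tails by Baule and Sollich \cite{BS} and by Pan and Schorlepp \cite{PS}. It also appears in the work of Anugu, Athreya and Borkar \cite{AAB}, who prove a weak LDP with an impulse control rate for the marginals of an equation with additive Brownian and stable noise.

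We show that on the logarithmic scale a single theorem covers all tails and scalings, and that it holds for state dependent noise. Theorem \ref{T1} is an LDP for \eqref{sde} with a speed and an action computed from the coefficients. Theorem \ref{T2} is the corresponding Kramers law, and it needs no controllability. Theorem \ref{T3} describes the limits of the action. It shows that the accelerated scaling of \cite{GH} is universal: however the noise depends on $\e$, the limiting Hamiltonian is, in the interior of its domain, that of an accelerated L\'evy process.

In this generality the laws need not be exponentially tight in the Skorokhod space, and the usual weak convergence and contraction arguments are not available. We separate small and large jumps, as is classical for sums of independent variables. Hahn and Klass \cite{HK} did so for arbitrary real summands and obtained their logarithmic tails up to a factor $2$. For the upper bound we interpolate the process along stopping times, and then repair the interpolation by a shadowing argument in the manner of Filippov \cite{Fi}. For the lower bound we use an exponential tilt in feedback form. Both rest on a continuity estimate for the Hamiltonian that is uniform over all tails (Lemma \ref{LH}). It plays the role of the structure condition in comparison proofs for Hamilton--Jacobi equations, cf.\ \cite{FK}. Near a stable equilibrium the shadowing is uniform in time, and this replaces controllability.

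The rest of this section contains the hypotheses, the theorems and examples. Section 2 proves the large deviations results and Section 3 treats the exit problem. The appendix contains the proofs of two estimates and the computations for the examples.

\subsection{The setting}

Throughout, $\Lambda\geq1$ is a fixed constant, $B_\rho$ is the closed ball of radius $\rho$ about $0$, and $F^\eta$ is the open $\eta$-neighborhood of a set $F$.

\paragraph{The deterministic dynamics.}
\begin{condition}\label{A}
\textbf{A.1:} The field $b$ is bounded and Lipschitz, and the measurable fields $b_\e$ converge to $b$ uniformly.

\noindent\textbf{A.2:} We have $b(0)=0$, $b$ is $C^1$ near $0$, and all eigenvalues of $Db(0)$ have negative real part.
\end{condition}

Under A.2, Lyapunov's equation gives an inner product $\la\cdot,\cdot\ra_*$ with norm $|\cdot|_*$ and constants $\mu,\rho_0>0$ such that
\begin{equation}\label{contr}
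\la b(x)-b(y),x-y\ra_*\leq-\mu|x-y|_*^2,\qquad x,y\in B_{2\rho_0}.
\end{equation}

\paragraph{The noise.}
Let $\nu_\e$ be a $\sigma$-finite measure on a Polish space of marks, let $\lambda_\e>0$ be measurable, and put $\nu^x_\e(dz):=\lambda_\e(x,z)\nu_\e(dz)$. In \eqref{sde}, $W$ is a Brownian motion, $N^\e$ is an integer-valued random measure with compensator $\nu_\e^{X_{s-}}(dz)\,ds$, and $\tilde N^\e$ is the compensated measure. We consider any family of weak solutions $(X^{\e,x})_{x\in\RR^d}$ that forms a time-homogeneous Markov process. For $\lambda_\e\equiv1$ and Lipschitz $b_\e$ these are the strong solutions.

\begin{condition}[regularity]\label{B}
There are numbers $\varsigma_\e\geq0$ and measurable functions $w_\e(z)\in(0,1]$ and $m_\e(z)\geq0$ such that for all $x,y,z$
\begin{gather*}
|\Sigma_\e(x)|\leq\varsigma_\e,\qquad |\Sigma_\e(x)-\Sigma_\e(y)|\leq\varsigma_\e|x-y|,\\
|G_\e(x,z)|\leq\Lambda w_\e(z),\qquad |G_\e(x,z)-G_\e(y,z)|\leq\Lambda w_\e(z)|x-y|,\\
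|\ln\lambda_\e(x,z)-\ln\lambda_\e(y,z)|\leq\Lambda m_\e(z)|x-y|.
\end{gather*}
Matrices carry the Hilbert--Schmidt norm.
\end{condition}

\begin{condition}[smallness]\label{C}
As $\e\to0$, $\ \varsigma_\e^2+\sup_x\int w_\e^2\,e^{m_\e}\,d\nu^x_\e\to0$.
\end{condition}

\begin{rem}\label{Rtrunc}
The bound $w_\e\leq1$ allows jumps of macroscopic size and is not a tail condition. The exit time does not change if the coefficients are modified outside $D$, or if jumps longer than some $R>\diam D$ are shortened to length $R$. After this shortening, jumps $\e z$ satisfy Hypothesis \ref{B} with $w_\e=\e|z|\wedge1$. So do jumps $\e G(x)z$ with bounded, Lipschitz, uniformly injective $G$. If the intensity does not depend on the state, then $m_\e=0$.
\end{rem}

\paragraph{The speed.}
Let $\chi(t):=e^t-1-t$. We use freely that $0\leq\chi(t)\leq\chi(|t|)$, and that $t^2/2\leq\chi(t)$ and $\chi(\theta t)\leq\theta^2\chi(t)$ for $t\geq0$ and $\theta\in[0,1]$. Set
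\begin{equation}\label{speed}
\Phi_\e(r):=r\varsigma_\e^2+\sup_x\frac1r\int\chi(rw_\e)\,e^{m_\e}\,d\nu_\e^x .
\end{equation}
A \emph{speed} is a family $r_\e\to\infty$ for which $\Phi_\e(r_\e)$ is bounded. Enlarging $\Lambda$, we assume $\Phi_\e(r_\e)\leq\Lambda$. A speed always exists. Unless the noise is zero, $\Phi_\e$ increases continuously from $0$ to $\infty$, and Hypothesis \ref{C} gives $\Phi_\e(r)\to0$ for fixed $r$. Hence the root of $\Phi_\e(r)=1$ is a speed.

We fix a speed $r=r_\e$ and a \emph{threshold} $\delta=\delta_\e\to0$ with $\delta\geq r^{-1/2}$, for instance $\delta=r^{-1/2}$. A mark is \emph{small} if $w_\e(z)\leq\delta$, and \emph{large} otherwise.

\subsection{Statement of the main results}

\subsubsection{An LDP for $(X^{\e,x})_{\e>0}$}

The Brownian part and the small marks define a Hamiltonian and a Lagrangian,
\begin{align}
H_\e(x,p)&:=\frac r2|\Sigma_\e(x)^\top p|^2+\frac1r\int_{w_\e\leq\delta}\chi\big(r\la p,G_\e(x,z)\ra\big)\,\nu^x_\e(dz),\label{ham}\\
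\ell_\e(x,v)&:=\sup_p\big(\la p,v\ra-H_\e(x,p)\big).\nonumber
\end{align}
The large marks define a kernel and a jump cost,
\[
q_\e(x,B):=\nu_\e^x\{z\mid w_\e(z)>\delta,\ x+G_\e(x,z)\in B\},\qquad J_\e(x,y):=-\frac1r\ln q_\e(x,y+B_{\delta^2}).
\]
A \emph{path} is a c\`adl\`ag function $\phi:[0,T]\to\RR^d$ which is the sum of an absolutely continuous function and finitely many jumps. Its \emph{action} is
\begin{equation}\label{action}
I_\e(\phi):=\int_0^T\ell_\e\big(\phi_t,\dot\phi_t-b(\phi_t)\big)\,dt+\sum_{t:\,\phi_t\neq\phi_{t-}}J_\e(\phi_{t-},\phi_t).
\end{equation}

\begin{theorem}\label{T1}
Assume Hypotheses A.1, \ref{B} and \ref{C}, and let $T,S,\eta,\gamma>0$. There is $\e_0>0$ such that the following holds for all $\e<\e_0$ and $x\in\RR^d$.
\begin{enumerate}
\item Let $a\in[0,S]$. Outside an event of probability at most $e^{-r_\e(a-\gamma)}$ there is a path $\phi$ with $\phi_0=x$, $I_\e(\phi)\leq a$ and $\sup_{t\leq T}|X^{\e,x}_t-\phi_t|\leq\eta$.
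\item Let $\phi$ be a path on $[0,T']$, $T'\leq T$, with $\phi_0=x$ and $I_\e(\phi)\leq S$. On an event of probability at least $e^{-r_\e(I_\e(\phi)+\gamma)}$ there is a continuous, strictly increasing $\tau$ with $\tau(0)=0$ such that
\[
|\tau(t)-t|\leq\eta\quad\text{and}\quad|X^{\e,x}_{\tau(t)}-\phi_t|\leq\eta\qquad\text{for all }t\leq T'.
\]
\end{enumerate}
\end{theorem}

These are the two estimates by which Freidlin and Wentzell define an action functional. As in the extended LDP of Borovkov and Mogulskii \cite{BM}, the level sets need not be compact.

\subsubsection{The first exit problem}

\begin{condition}\label{D}
The set $D\ni0$ is open and bounded, and $\bar D$ lies in the domain of attraction of $0$.
\end{condition}

Let $D_0$ be the set of points whose forward orbit under $b$ stays in $D$. Fix $\eta_0\in(0,1]$ such that $2\eta_0<\dist(0,D^c)$ and the closure of $D^{2\eta_0}$ is attracted to $0$. For $F\subset D^c$ define the potential heights
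\begin{align*}
V_\e^-(F,\eta)&:=\inf\{I_\e(\phi)\mid T>0,\ \phi_0=0,\ \phi_t\in D^\eta\text{ for }t<T,\ \phi_T\in F^\eta\},\\
V_\e^+(\eta)&:=\inf\{I_\e(\phi)\mid T>0,\ \phi_0=0,\ \phi_T\notin D^\eta\}.
\end{align*}
We write $V_\e^-(\eta):=V_\e^-(D^c,\eta)$. Clearly $V_\e^-(\eta)\leq V_\e^+(\eta)$.

\begin{theorem}\label{T2}
Assume Hypotheses \ref{A}--\ref{D}, and let $x\in D_0$, $\eta\in(0,\eta_0]$ and $\gamma,S>0$.
\begin{enumerate}
\item We have $\liminf_\e V_\e^-(\eta)>0$ and $\PP\big(\sigma^\e(x)>e^{r_\e(V_\e^-(\eta)\wedge S-\gamma)}\big)\to1$.
\item If $\limsup_\e V^+_\e(\eta)<\infty$, then
\[
\PP\Big(e^{r_\e(V_\e^-(\eta)-\gamma)}<\sigma^\e(x)<e^{r_\e(V_\e^+(\eta)+\gamma)}\Big)\to1,
\]
and $V_\e^-(\eta)-\gamma\leq r_\e^{-1}\ln\EE\sigma^\e(x)\leq V_\e^+(\eta)+\gamma$ for small $\e$. Moreover $\PP(X^{\e,x}_{\sigma^\e(x)}\in F)\to0$ for every Borel set $F\subset D^c$ with $\liminf_\e\big(V_\e^-(F,\eta)-V_\e^+(\eta)\big)>0$.
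\item The two bounds agree for most domains. If $\limsup_\e V^+_\e(2\eta_0)<\infty$ and $\sigma_\eta^\e(x)$ is the exit time from $D^\eta$, then
\[
\lim_{\e\to0}\int_0^{\eta_0}\Big|\frac1{r_\e}\ln\EE\sigma^\e_\eta(x)-V_\e^+(\eta)\Big|\,d\eta=0 .
\]
\end{enumerate}
\end{theorem}

\subsubsection{The limits of the action}

Write $H^h_\e$ for \eqref{ham} with a fixed $h>0$ in place of $\delta$. Let $\Pi_\e(x,B):=\nu^x_\e\{z\mid x+G_\e(x,z)\in B\}$ be the full jump kernel. We say that the noise \emph{converges at $x$} if there are an open convex set $K_x\ni0$, a function $H(x,\cdot):K_x\to[0,\infty)$ and a lower semicontinuous $J(x,\cdot):\RR^d\setminus\{x\}\to[0,\infty]$ with the following properties.
\begin{itemize}
\item[(L1)] For $p\in K_x$ we have $\lim_{h\to0}\limsup_\e|H^h_\e(x,p)-H(x,p)|=0$. For $p\notin\bar K_x$ we have $H^h_\e(x,p)\to\infty$ for every $h>0$.
\item[(L2)] For open sets $O$ and compact sets $F$ in $\RR^d\setminus\{x\}$,
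\[
\liminf_\e r_\e^{-1}\ln\Pi_\e(x,O)\geq-\inf_OJ(x,\cdot),\qquad \limsup_\e r_\e^{-1}\ln\Pi_\e(x,F)\leq-\inf_FJ(x,\cdot).
\]
\end{itemize}
We then put $J(x,x):=0$ and $\ell(x,v):=\sup_{p\in K_x}(\la p,v\ra-H(x,p))$. If the noise converges at every point, we define $I$, $V^-$ and $V^+$ from $(\ell,J)$ as above, and set
\[
\underline V(F):=\lim_{\eta\to0}V^-(F,\eta),\qquad\underline V:=\underline V(D^c),\qquad\overline V:=\lim_{\eta\to0}V^+(\eta).
\]

\begin{theorem}\label{T3}
Assume Hypotheses A.1, \ref{B} and \ref{C}.
\begin{enumerate}
\item Every sequence $\e_n\to0$ has a subsequence along which the noise converges at every point. For each $x$ there is a centered L\'evy process $Z^x$ with
\[
H(x,p)=\ln\EE e^{\la p,Z_1^x\ra},\qquad p\in K_x .
\]
\item If the noise converges at every point, then Theorem \ref{T1} holds with $I$ in place of $I_\e$. Its first statement holds locally uniformly in $x$, and its second for each fixed path.
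\item If in addition A.2 and \ref{D} hold and $x\in D_0$, then
\begin{equation}\label{limlaw}
\underline V\leq\liminf_\e r_\e^{-1}\ln\EE\sigma^\e(x)\leq\limsup_\e r_\e^{-1}\ln\EE\sigma^\e(x)\leq\overline V .
\end{equation}
The same bounds hold for $r_\e^{-1}\ln\sigma^\e(x)$ in probability, and $\PP(X^{\e,x}_{\sigma^\e(x)}\in F)\to0$ if $\underline V(F)>\overline V$.
\item The equality $\underline V=\overline V$ holds for all but countably many of the domains $D^\eta$, $\eta\leq\eta_0$. It holds for $D$ itself if $D$ is the interior of $\bar D$ and either $\ell$ is locally bounded or $\sup_xJ(x,x+z)\to0$ as $z\to0$.
\end{enumerate}
\end{theorem}

The three ingredients come from three scales. The Brownian part and the jumps of size $O(1/r_\e)$ produce $H$, the Hamiltonian of the accelerated process $r_\e^{-1}Z^x_{r_\e t}$. Jumps of size between $1/r_\e$ and $1$ produce the constraint $K_x$, which permits very fast continuous motion at linear cost. Jumps of order $1$ produce $J$.

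\subsection{Extensions and remarks}\label{examples}

\paragraph{Accelerated L\'evy noise.}
Consider the general equation of \cite[Section 1.4]{GH}. Its jumps $\e G(x,z)$ have intensity $\e^{-1}\nu(dz)$, and $G(\cdot,z)$ and its Lipschitz constant are $O(|z|)$ near $\bar D$. Assume only that $\int_{|z|>1}e^{c|z|}\nu(dz)<\infty$ for all $c$. Deleting the marks with $|z|>1/\e$ changes probabilities on bounded time intervals by $o(e^{-S/\e})$ for every $S$. This does not affect Theorem \ref{T1}, from which the exit results follow by the Markov property alone. With $w_\e=\e|z|$ and $r_\e=1/\e$ the noise converges, with
\[
K_x=\RR^d,\qquad H(x,p)=\int\chi(\la p,G(x,z)\ra)\,\nu(dz),\qquad J(x,y)=\infty\ \ (y\neq x).
\]
Thus the Kramers law of \cite{GH} holds for all but countably many $D^\eta$ without their Gaussian moment, their condition at the origin and their controllability hypothesis.

\paragraph{Markov chains.}
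Density dependent chains whose rates are Lipschitz and positive near $\bar D$ satisfy our hypotheses with $r_\e=1/\e$. Recursions in discrete time, such as stochastic gradient descent, are covered when they satisfy the hypotheses after being run at the times of a Poisson process. This preserves the exit location and multiplies the mean exit time by the mean step length.

\paragraph{The speed is the right one.}
If $V_\e^-(\eta)\to\infty$, Theorem \ref{T2} says only that $\ln\sigma^\e$ grows faster than $r_\e$. This can happen, for instance when a degenerate noise cannot leave $D$ at all. It does not happen for the main equation of \cite{GH}, whatever the L\'evy measure and the acceleration.

\begin{proposition}\label{Pfinite}
Assume Hypotheses \ref{A} and \ref{D}. Let $dX=b(X)dt+G(X_-)dL^\e$, where $G:\RR^d\to[1/\Lambda,\Lambda]$ is Lipschitz and the $L^\e$ are arbitrary nondeterministic L\'evy processes with $L^\e_1\to0$ in probability. Let $A_\e$ and $\nu_\e$ be their Gaussian covariances and L\'evy measures, and define $r_\e$ by
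\begin{equation}\label{lund}
r_\e\tr A_\e+\frac1{r_\e}\int\chi\big(r_\e(|z|\wedge1)\big)\,\nu_\e(dz)=1 .
\end{equation}
Shorten the jumps of $L^\e$ to a length $R>1+\Lambda\diam D^{2\eta_0}$. Then $r_\e$ is a speed and $\limsup_\e V_\e^+(2\eta_0)<\infty$. In particular $\ln\EE\sigma^\e(x)\asymp r_\e$ for $x\in D_0$.
\end{proposition}

\paragraph{State dependent tails.}
In the next two examples jumps are shortened to a length $R>\diam D$, and the formulas for $J$ refer to $0<|y-x|\leq R$.

\begin{proposition}\label{Pex}
Assume Hypotheses \ref{A} and \ref{D}, let $D$ be the interior of $\bar D$, and let $x\in D_0$. In both cases below the noise converges, and $r_\e^{-1}\ln\EE\sigma^\e(x)\to\overline V\in(0,\infty)$.
\begin{enumerate}
\item Let $\Sigma_\e=0$ and let jumps $\e z$ occur with intensity $\e^{-\vartheta}e^{-g(x,z)}dz$. Here $0\leq\vartheta<2$, $\alpha>0$ and $g(x,z)=c(x,z/|z|)|z|^\alpha$, where $c$ is Lipschitz and bounded between positive constants. Put
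\[
H_{2}:=\tfrac12\int\la p,z\ra^2e^{-g(x,z)}dz,\qquad H_{1}:=\int\chi(\la p,z\ra)e^{-g(x,z)}dz,
\]
$g^*(x,p):=\sup_z(\la p,z\ra-g(x,z))$ and $K^g_x:=\{p\mid\la p,z\ra<g(x,z)\text{ for all }z\neq0\}$. Then:
\[
\begin{array}{l|c|c|c|c}
\text{regime}&r_\e&K_x&H&J(x,y)\\\hline
\alpha<\min(1,2-\vartheta)&\e^{-\alpha}&\RR^d&0&g(x,y-x)\\
\vartheta>1,\ \alpha=2-\vartheta&\e^{-\alpha}&\RR^d&H_2&g(x,y-x)\\
\vartheta>1,\ \alpha>2-\vartheta&\e^{\vartheta-2}&\RR^d&H_2&\infty\\
\vartheta=1,\ \alpha>1&\e^{-1}&\RR^d&H_1&\infty\\
\vartheta=1,\ \alpha=1&\e^{-1}&K^g_x&H_1&g(x,y-x)\\
\vartheta<1,\ \alpha=1&\e^{-1}&K^g_x&0&g(x,y-x)\\
\vartheta<1,\ \alpha>1&\e^{-1}|\ln\e|^{1-1/\alpha}&\{g^*(x,\cdot)<1-\vartheta\}&0&\infty
\end{array}
\]
\item Let $\Sigma_\e=|\ln\e|^{-1/2}\,\mathrm{Id}$ and let jumps $\e z$ occur with intensity $|z|^{-d-\alpha(x)}dz$, where $\alpha$ is Lipschitz with values in a compact subset of $(0,2)$. Then $r_\e=|\ln\e|$, $\ell(x,v)=|v|^2/2$ and $J(x,y)=\alpha(x)$. If $U$ is the Brownian quasi-potential of $0$, then
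\[
\overline V=\min\big\{\inf\nolimits_{\partial D}U,\ \inf\nolimits_D(U+\alpha)\big\}.
\]
\end{enumerate}
\end{proposition}

The fourth line of the table contains the benchmark case of \cite{GH}. For $\vartheta=0$ and $g=|z|^\alpha$, the set $K_x$ in the last line is the ball of radius $\alpha(\alpha-1)^{1/\alpha-1}$, which is the constant of \cite{IPW}. The second example has the scaling of \cite{AAB}. There the process may first climb to a place where the tails are heavier and then jump out.

\begin{rem}\label{Rsharp}
Neither the margin $\eta$ nor the dependence of the action on $\e$ can be removed in general. Let $d=1$, $D=(-1,1)$, $x=0$ and $b(y)=-y$ near $\bar D$.
\begin{enumerate}
\item Add uncompensated jumps of size $1+\e$, or of size $1-\e$, at rate $\e$. Both noises have the same limit at speed $|\ln\e|$. In the first case $\EE\sigma^\e=\e^{-1}$. In the second, exit occurs when two jumps come within a time $|\ln\e|+o(1)$ of each other, so $\EE\sigma^\e=\e^{-2+o(1)}$.
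\item For the accelerated noise $\e\int G(X_-)z\,\tilde N^{1/\e}(dt,dz)$ of \cite{GH}, the limit of $\e\ln\EE\sigma^\e$ can fail to exist although $\nu$ has an exponential moment. Subsection \ref{appex} gives an example.
\end{enumerate}
We do not treat prefactors, nor intensities that vanish on part of $\bar D$.
\end{rem}

\section{The large deviations principle}

We drop the index $\e$ from $X,\Sigma,G,w,m,\nu,q$. Constants $C$ do not depend on $\e$, $x$ or the path, $o(1)$ terms are uniform in $x$ and the path, and $\e$ is always taken sufficiently small. Note that $r\delta\geq\sqrt r$ and $\delta^{-1}\ln(1/\delta)=o(r)$.

\subsection{Technical estimates}

For $P>0$ define
\begin{equation}\label{ellP}
\ell_\e^P(x,v):=\max_{|p|\leq P}\big(\la p,v\ra-H_\e(x,p)\big)=\min_u\big(\ell_\e(x,u)+P|u-v|\big).
\end{equation}
The equality is convex duality. If $p$ is a maximizer, then $u=\nabla_pH_\e(x,p)$ is a minimizer, because $v-u$ is a nonnegative multiple of $p$ which vanishes unless $|p|=P$. By dominated convergence $H_\e$ is continuous. Hence $\ell_\e$ is lower semicontinuous, and maximizers can be chosen as Borel functions of $(x,v,P)$. The next two lemmas are proved in the appendix.

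\begin{lemma}\label{LH}
Let $\beta,\gamma\in(0,1)$.
\begin{enumerate}
\item For $|p|\leq1/\Lambda$ we have $0\leq H_\e(x,p)\leq\Lambda^3|p|^2$. Consequently $\ell_\e(x,0)=0$, and $|v|\leq C(l+\sqrt l)$ for $l=\ell_\e(x,v)$.
\item There is $C_\beta$ such that, whenever $|x-y|(1+|p|)+|p'-p|\leq1/C_\beta$,
\begin{equation}\label{Hcont}
H_\e(x,\beta p')\leq\beta H_\e(y,p)+C_\beta\big(|p|^2|x-y|^2+|p'-p|^2\big).
\end{equation}
Consequently, whenever $|x-y|(1+P)\leq1/C_\beta$,
\begin{equation}\label{lcont}
\beta\,\ell_\e^P(y,v)\leq\ell_\e^P(x,v)+C_\beta P^2|x-y|^2 .
\end{equation}
\item There is $C_\gamma$ such that, if $|x-y|\leq1/C_\gamma$ and $l=\ell_\e(x,v)<\infty$, then some $v'$ satisfies
\begin{equation}\label{fil}
\ell_\e(y,v')\leq(1+\gamma)l,\qquad|v'-v|\leq C_\gamma|x-y|(l+\sqrt l).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{lemma}\label{LJ}
Let $\beta,\gamma\in(0,1)$.
\begin{enumerate}
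\item We have $q(x,\RR^d)\leq e^{-r\delta/2}$, hence $J_\e\geq\delta/2$. Moreover $\sup_x\int e^{\beta rJ_\e(x,y)}q(x,dy)\to0$.
\item If $q(x,B)\geq e^{-rj}$, there is a set $A$ of large marks on which $x+G(x,z)\in B$ and $w(z)\leq2j$, such that
\[
\nu^{x'}(A)\geq\tfrac12\exp\big(-rj(1+2\Lambda|x'-x|)\big)\qquad\text{for all }x'.
\]
\item If $j=J_\e(x,y)<\infty$, then $|y-x|\leq3\Lambda j$. If also $|x'-x|\leq\gamma/(4\Lambda)$, then some $y'$ satisfies
\begin{equation}\label{filJ}
J_\e(x',y')\leq(1+\gamma)j,\qquad|(y'-x')-(y-x)|\leq2j(\Lambda|x'-x|+\delta).
\end{equation}
\end{enumerate}
\end{lemma}

A \emph{pseudo-path} consists of a path $\psi$, an integrable Borel function $u$, finitely many times $t_i$ which include the jump times of $\psi$, and points $y_i$. Its \emph{cost} and its \emph{defect} are, respectively,
\[
\int_0^T\ell_\e(\psi_t,u_t)\,dt+\sum_iJ_\e(\psi_{t_i-},y_i)\qquad\text{and}\qquad\int_0^T|\dot\psi_t-b(\psi_t)-u_t|\,dt+\sum_i|\psi_{t_i}-y_i| .
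\]

\begin{lemma}[shadowing]\label{Lsh}
For $S>0$ and $\gamma\in(0,1)$ there is a constant $C$, independent of $T$, with the following property. Let $\psi$ be a pseudo-path on $[0,T]$ of cost $a\leq S$. Assume that $T\leq S$, or that A.2 holds and $\psi$ spends at most time $S$ outside $B_{\rho_0}$. If
\[
h:=|x-\psi_0|+\mathrm{defect}+\delta\leq C^{-2},
\]
then there is a path $\phi$ with $\phi_0=x$, $I_\e(\phi)\leq(1+\gamma)a$ and $\sup_t|\phi_t-\psi_t|\leq Ch$.
\end{lemma}

\begin{proof}
Put $l_t=\ell_\e(\psi_t,u_t)$, $j_i=J_\e(\psi_{t_i-},y_i)$ and $e=\dot\psi-b(\psi)-u$. Let $\kappa>0$ be smaller than $1/C_\gamma$ and $\gamma/(4\Lambda)$, and in the second case also smaller than $\rho_0$.

For $|y-\psi_t|\leq\kappa$ let $\mathcal F(t,y)$ be the set of all $v'$ which satisfy \eqref{fil} with $(\psi_t,u_t)$ in place of $(x,v)$. For other $y$, first project $y$ onto this ball. For almost every $t$ these sets are nonempty, compact and convex, and they have closed graph in $y$. They are measurable in $t$ and bounded by an integrable function of $t$. Under these conditions the inclusion $\dot\phi\in b(\phi)+\mathcal F(t,\phi)$ has an absolutely continuous solution from every initial point \cite[\S5]{De}. We follow such a solution between the times $t_i$. At $t_i$ we jump from $x'=\phi_{t_i-}$ to the point $y'$ given by \eqref{filJ} for the pair $(\psi_{t_i-},y_i)$.

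Let $\Delta=\phi-\psi$, and consider the second case. As long as $|\Delta|\leq\kappa$, the bounds \eqref{contr}, \eqref{fil} and $C\sqrt l\leq\mu+C^2l/\mu$ give, between jumps,
\[
\tfrac d{dt}|\Delta_t|_*\leq C\big(\ind_{\{|\psi_t|>\rho_0\}}+l_t\big)|\Delta_t|_*+C|e_t| .
\]
At the jump times, \eqref{filJ} gives
\[
|\Delta_{t_i}|_*\leq(1+Cj_i)|\Delta_{t_i-}|_*+C\delta j_i+C|\psi_{t_i}-y_i| .
\]
If $T\leq S$, the same holds with the Euclidean norm and with $1$ in place of the indicator. In both cases Gronwall's lemma yields $|\Delta|\leq Ch$. For small $h$ the level $\kappa$ is therefore never reached, and the construction continues up to $T$. The bound on the action follows from \eqref{fil} and \eqref{filJ}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $M$ be the martingale formed by the Brownian part and the compensated small marks in \eqref{sde}. Then
\[
X_t=x+\int_0^t\tilde b(X_s)\,ds+M_t+(\text{jumps due to large marks}),
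\]
where $\tilde b\to b$ uniformly by Lemma \ref{LJ}(1). The jumps of $M$ are bounded by $\Lambda\delta$.

\begin{proof}[Proof of the upper bound]
Let $t_i$ be the arrival times of large marks in $[0,T]$, and put $Y:=\sum_iJ_\e(X_{t_i-},X_{t_i})$. For $\beta<1$ and bounded predictable $p$,
\begin{equation}\label{superm}
\EE\exp\Big(r\Big[\int_0^T\la p_t,dM_t\ra-\int_0^TH_\e(X_t,p_t)\,dt+\beta Y\Big]\Big)\leq2 .
\end{equation}
Indeed, this exponential becomes a nonnegative local martingale after division by
\[
\exp\int_0^T\!\!\int(e^{\beta rJ_\e(X_t,y)}-1)\,q(X_t,dy)\,dt,
\]
and this factor is at most $2$ by Lemma \ref{LJ}(1).

\smallskip\noindent\textbf{Step 1: a random partition.}
Let $\tau_0=0$. Let $\tau_{k+1}$ be the smallest of $T$, $\tau_k+\delta$, the first $t_i>\tau_k$, and the first $t>\tau_k$ with $|M_t-M_{\tau_k}|_\infty\geq\delta$. Write $\Delta_kM=M_{\tau_{k+1}}-M_{\tau_k}$. Put $C_0=\Lambda T+S+2$ and $n=\lceil(T+(4+\Lambda)C_0+1)/\delta\rceil$.

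Apply \eqref{superm} with $\beta=\frac12$, with $\Lambda p$ equal to a signed coordinate vector on each $(\tau_k,\tau_{k+1}]$, $k<n$, and with $p=0$ afterwards. There are $(2d)^n=e^{o(r)}$ such choices, and $H_\e\leq\Lambda$ for each of them. Hence, outside an event of probability at most $e^{-r(S+1)}$,
\begin{equation}\label{good}
\Lambda^{-1}\sum_{k<n}|\Delta_kM|_\infty+\tfrac12Y\leq C_0 .
\end{equation}
Assume \eqref{good}. Among the first $n$ intervals, at most $T/\delta$ have length $\delta$, at most $4C_0/\delta$ end with a large mark, and at most $\Lambda C_0/\delta$ have $|\Delta_kM|_\infty\geq\delta$. The sum of these numbers is less than $n$, so $\tau_n=T$.

On each nonempty interval $[\tau_k,\tau_{k+1})$ put $v_t=\Delta_kM/(\tau_{k+1}-\tau_k)$. On this interval let $\psi$ start at $X_{\tau_k}$ and move with the constant velocity $v_t$ plus the average of $\tilde b(X)$ over the interval. Put $\psi_T=X_T$. Then $\psi$ jumps only at the times $t_i$, where it goes from $X_{t_i-}$ to $X_{t_i}$. On each interval both $X$ and $\psi$ stay within $C\delta$ of $X_{\tau_k}$, and $\dot\psi-b(\psi)-v=o(1)$.

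\smallskip\noindent\textbf{Step 2: the cost of the interpolation.}
Let $\beta\in(\frac12,1)$ and $P=\delta^{-1/2}$. Let $\Theta$ be a $\delta$-net of $B_P$ with at most $C\delta^{-2d}$ points, and put
\[
\Xi:=\sum_{k<n}\max_{p'\in\Theta}\Big(\beta\la p',\Delta_kM\ra-\int_{\tau_k}^{\tau_{k+1}}H_\e(X_t,\beta p')\,dt\Big)+\beta Y .
\]
Summing \eqref{superm} over $\Theta^n$ gives $\EE e^{r\Xi}\leq2|\Theta|^n=e^{o(r)}$.

Assume \eqref{good}. In the $k$-th term choose $p'$ within $\delta$ of a maximizer for $\ell_\e^P(X_{\tau_k},v_{\tau_k})$. Apply \eqref{Hcont} to the points $X_t$ and $X_{\tau_k}$, and then \eqref{lcont} to the points $X_{\tau_k}$ and $\psi_t$. Since $P\delta\to0$ and $\delta\sum_k|\Delta_kM|\leq C\delta$, we obtain
\[
\Xi\geq\beta^2\Big(\int_0^T\ell_\e^P(\psi_t,v_t)\,dt+Y\Big)-o(1).
\]
Therefore, outside an event of probability at most $e^{-r(S+1)}+e^{-r(\beta^3a-o(1))}$, the bound \eqref{good} holds and the last bracket is at most $\beta a$.

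\smallskip\noindent\textbf{Step 3: repairing the path.}
Let $u_t$ be a minimizer in \eqref{ellP} for $(\psi_t,v_t)$, and let $y_i=\psi_{t_i}$. This defines a pseudo-path of cost at most $\beta a$ and defect at most $S/P+o(1)=o(1)$. Lemma \ref{Lsh} gives a path from $x$ with action at most $a$, at distance $o(1)$ from $X$. It remains to choose $\beta$ with $(1-\beta^3)S<\gamma$.
\end{proof}

\begin{proof}[Proof of the lower bound]
We may assume $\eta,\gamma<1$. Extend $\phi$ beyond $T'$ by the flow of $b$, which costs nothing, and work on $[0,T+1]$. Let $u$ be a Borel version of $\dot\phi-b(\phi)$ and put $l_t=\ell_\e(\phi_t,u_t)$. Let $t_1<\dots<t_k$ be the jump times of $\phi$, with costs $j_i$. Then $k\leq2S/\delta$. Let $A_i$ be the set given by Lemma \ref{LJ}(2) for the point $\phi_{t_i-}$, the ball $\phi_{t_i}+B_{\delta^2}$ and $j=j_i$.

\smallskip\noindent\textbf{Step 1: a feedback tilt.}
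Define an adapted clock $c(t)$ with $c(0)=0$. It runs at unit speed, except that on reaching $t_i$ it halts until the next large mark arrives. Put $\psi_t=\phi_{t_i-}$ during the $i$-th halt and $\psi_t=\phi_{c(t)}$ otherwise. Let $\Delta=X-\psi$ and $\zeta=\inf\{t\mid|\Delta_t|\geq\kappa\}$, where the constant $\kappa>0$ is chosen below.

We define predictable processes $p_t$ and $f_t(z)$. For $t>\zeta$ let $p_t=0$ and $f_t=1$. For $t\leq\zeta$ there are two cases.
\begin{itemize}
\item While the clock runs, $f_t=0$, and $p_t$ is a maximizer in \eqref{ellP} for $\ell_\e^{P_t}(X_{t-},u_{c(t)})$, where $P_t=\kappa/(\delta+|\Delta_{t-}|)$.
\item During the $i$-th halt, including its right end point, $p_t=0$ and $f_t=\delta^{-2}\ind_{A_i}/\nu^{X_{t-}}(A_i)$.
\end{itemize}
Put $u'_t=\nabla_pH_\e(X_{t-},p_t)$ and $l_t'=\ell_\e(X_{t-},u_t')=\la p_t,u'_t\ra-H_\e(X_{t-},p_t)$. Both vanish when $p_t=0$. By \eqref{ellP} and \eqref{lcont} with $\beta=1/(1+\gamma)$, we can fix $\kappa\leq\gamma/(2\Lambda)$ so small that, for almost every $t\leq\zeta$ at which the clock runs,
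\begin{equation}\label{track}
l'_t+P_t|u'_t-u_{c(t)}|\leq(1+\gamma)l_{c(t)}+\gamma .
\end{equation}
Define $\QQ$ by the density
\[
\exp\Big(r\int\la p_t,dM_t\ra-r\int H_\e(X_t,p_t)\,dt-\int\!\!\int_{w>\delta}(f_t-1)\,d\nu^{X_t}dt\Big)\prod_{(t,z)}f_t(z),
\]
where the product runs over the large marks in $[0,T+1]$. For fixed $\e$ the processes $p$ and $f$ are bounded. So the density is the stochastic exponential of a martingale with bounded predictable quadratic variation, and $\QQ$ is a probability measure.

We apply Girsanov's theorem \cite[Section III.3]{JS}. Under $\QQ$ the intensity of small marks is multiplied by $g_t=e^{r\la p_t,G(X_{t-},z)\ra}$, the intensity of large marks is multiplied by $f_t$, and $M':=M-\int u'\,dt$ is a martingale. Up to time $\zeta$, large marks arrive only during halts, at rate $\delta^{-2}$, and the $i$-th one lies in $A_i$. Thus \eqref{track} and Lemma \ref{LJ}(2) give
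\begin{equation}\label{entropy}
\begin{split}
\EE_\QQ\ln\frac{d\QQ}{d\PP}&\leq r\,\EE_\QQ\int l'_t\,dt+\sum_i\ln\big(2\delta^{-2}e^{r(1+\gamma)j_i}\big)+1\\
&\leq r\big((1+\gamma)I_\e(\phi)+\gamma(T+1)+o(1)\big).
\end{split}
\end{equation}

\smallskip\noindent\textbf{Step 2: the tilted noise is small.}
Use Young's inequality $sg\leq\chi(s)+s+(g\ln g-g+1)$ with $s=rw^2/\delta$, which is at most $rw$ for small marks. We have $\int_{w\leq\delta}(g_t\ln g_t-g_t+1)\,d\nu^{X_{t-}}\leq rl'_t$ and $\int w^2d\nu^x\leq2\Lambda/r$. Hence
\[
\int_{w\leq\delta}w^2g_t\,d\nu^{X_{t-}}\leq\Lambda\delta+2\Lambda/r+\delta l'_t .
\]
Since $\varsigma_\e^2\leq\Lambda/r$ and $\int l'_t\,dt\leq C$, Doob's inequality yields $\EE_\QQ\sup_t|M'_t|^2\leq C\delta$. The total halting time before $\zeta$ has $\QQ$-expectation at most $k\delta^2\leq2S\delta$. So with $\QQ$-probability $1-o(1)$, both this time and $\sup_t|M'_t|$ are at most $\delta^{1/4}$.

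\smallskip\noindent\textbf{Step 3: conclusion.}
Work on this event, and let $t_i'$ be the end of the $i$-th halt. If $t_i'\leq\zeta$, the jumps of $X$ and $\psi$ at $t_i'$ differ by at most $2\Lambda j_i|\Delta_{t'_i-}|+\delta^2$. Together with \eqref{track}, this gives for $t\leq\zeta\wedge(T+1)$
\[
|\Delta_t|\leq o(1)+C\int_0^t|\Delta_s|\,ds+\frac1\kappa\int_0^t|\Delta_s|\,(2l_{c(s)}+1)\,dc(s)+2\Lambda\sum_{t_i'\leq t}j_i|\Delta_{t_i'-}| .
\]
The integrators have bounded total mass, so Gronwall's lemma gives $|\Delta_t|=o(1)$. In particular $\zeta>T+1$.

Let $E$ be the event that $\sup_{t\leq T+1}|\Delta_t|$ and the total halting time are both at most $\eta/2$. We have shown that $\QQ(E)=1-o(1)$. The entropy inequality $\QQ(E)\ln(1/\PP(E))\leq\EE_\QQ\ln(d\QQ/d\PP)+\ln2$ and \eqref{entropy} give
\[
\PP(E)\geq\exp\big(-r(I_\e(\phi)+\gamma(S+T+2))\big).
\]
On $E$ all halts are completed. For small $h>0$, let $\tau$ have slope $1$ outside the intervals $[t_i-h,t_i]$, and let it increase linearly on the $i$-th of them by $h$ plus the length of the $i$-th halt. Since $\phi$ has left limits, $|\psi_{\tau(t)}-\phi_t|\leq\eta/2$ for small $h$. Thus $\tau$ has the required properties. As $\gamma$ was arbitrary, the proof is complete.
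\end{proof}

\subsection{The limit action: proof of Theorem \ref{T3}(1) and (2)}

We say that a statement holds \emph{for slow thresholds} if there is $\delta^0_\e\to0$ such that it holds for every threshold $\delta_\e\geq\delta_\e^0$ with values in $\{1/k\mid k\in\mathbb N\}$. By a diagonal argument, countably many limit relations of the form $\lim_{h\to0}\limsup_\e$ hold simultaneously with $h=\delta_\e$ for slow thresholds. The process does not depend on the threshold, so we are free to make this choice.

\begin{proof}[Proof of Theorem \ref{T3}(1)]
\textbf{Step 1: convergence at one point.}
Fix $x$. The function $H^h_\e(x,\cdot)$ is the cumulant function of a centered infinitely divisible vector $\xi^h_\e$. By \eqref{speed}, $\EE|\xi^1_\e|^2\leq C$. In the natural coupling,
\[
\EE|\xi_\e^1-\xi_\e^h|^2\leq\Lambda^2r\,\nu^x(w>h)\to0 .
\]
So along a subsequence all $\xi^h_\e$ converge in law to the same centered infinitely divisible vector $Z^x_1$. We may also assume that $H_\e^{1/k}(x,p)$ converges in $[0,\infty]$ for all $k$ and all rational $p$.

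The set of those $p$ for which $\limsup_\e H_\e^h(x,p)<\infty$ for some $h$ is convex and contains $B_{1/\Lambda}$. Let $K_x$ be its interior. If $p\in K_x$, then a slightly larger multiple of $p$ lies in $K_x$. Uniform integrability then gives $H^h_\e(x,p)\to\ln\EE e^{\la p,Z_1^x\ra}$ for small $h$.

Let $p\notin\bar K_x$, and suppose that $H^h_\e(x,p)$ is bounded along a further subsequence. Along it, $H_\e^h(x,\cdot)$ is bounded on the convex hull of $p$ and $B_{1/\Lambda}$. This hull contains a rational point outside $\bar K_x$. At that point the limit of $H_\e^{1/k}$ is finite for $1/k\leq h$, which contradicts the definition of $K_x$. This proves (L1).

Finally, pass to a subsequence along which $r^{-1}\ln\Pi_\e(x,O)$ converges for every $O$ in a countable base of relatively compact open subsets of $\RR^d\setminus\{x\}$. Then (L2) holds with $J(x,y)=\sup_{O\ni y}(-\lim r^{-1}\ln\Pi_\e(x,O))$, by the finite covering argument of \cite[Theorem 4.1.11]{DZ}.

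\smallskip\noindent\textbf{Step 2: the continuity estimates pass to the limit.}
Suppose that the noise converges at $x$. For slow thresholds, $H_\e(x,p)$ tends to $H(x,p)$ at the rational points of $K_x$, and to $\infty$ at the rational points outside $\bar K_x$. For convex functions, convergence on a dense set to a limit whose domain has interior points implies epi-convergence and locally uniform convergence in that interior. Epi-convergence passes to Legendre transforms. For both facts see \cite[Theorems 7.17 and 11.34]{RW}. As $\ell_\e\geq0$, the minima in \eqref{ellP} converge:
\begin{equation}\label{lconv}
\ell_\e^P(x,v)\to\ell^P(x,v):=\min_u\big(\ell(x,u)+P|u-v|\big)=\sup_{p\in K_x\cap B_P}\big(\la p,v\ra-H(x,p)\big).
\end{equation}
Hence \eqref{lcont} holds for $\ell^P$ between any two points of convergence.

Let $x,x'$ be two such points, and let $J(x,y)<\infty$. We claim that some $y'$ satisfies
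\begin{equation}\label{limJ}
J(x',y')\leq(1+2\Lambda|x'-x|)J(x,y),\qquad|(y'-x')-(y-x)|\leq2\Lambda J(x,y)|x'-x| .
\end{equation}
If $y=x$, take $y'=x'$. Otherwise let $j>J(x,y)$ and $0<\rho<|y-x|$. Eventually all marks leading from $x$ into $y+B_\rho$ are large, and $q(x,y+B_\rho)\geq e^{-rj}$. By Lemma \ref{LJ}(2) and (L2) at $x'$, the closed ball with center $x'+y-x$ and radius $\rho+2\Lambda j|x'-x|$ contains a point $y'$ with $J(x',y')\leq j(1+2\Lambda|x'-x|)$. (This is trivial if the ball contains $x'$.) Let $\rho\to0$ and $j\downarrow J(x,y)$, and use lower semicontinuity to obtain \eqref{limJ}.

\smallskip\noindent\textbf{Step 3: convergence at all points.}
Choose a subsequence along which the noise converges at all rational points. Let $x$ be arbitrary, and consider any limit at $x$ along a further subsequence. By Step 2 it satisfies
\[
\ell^P(x,v)=\lim_{x'\to x}\ell^P(x',v),\qquad J(x,y)=\liminf_{x'\to x,\ y'\to y}J(x',y'),
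\]
where $x'$ runs over rational points. Since $\ell=\sup_P\ell^P$ determines $K_x$ and $H$, all these limits coincide. Properties (L1) and (L2) hold as soon as every subsequence has a further one along which they hold with the same limit. For (L1) this follows from a diagonal argument, because $H^h_\e$ increases with $h$. So the noise converges at $x$.
\end{proof}

Now let the noise converge at every point. By \eqref{lcont} each $\ell^P$ is continuous, so $\ell$ is lower semicontinuous. The proof of \eqref{fil} uses only Lemma \ref{LH}(1) and \eqref{lcont}, so it applies to $\ell$. In view of \eqref{limJ}, Lemma \ref{Lsh} therefore holds for $(\ell,J)$, with $\delta=0$. Theorem \ref{T3}(2) follows from Theorem \ref{T1} and the next lemma.

\begin{lemma}\label{Lcomp}
Let the noise converge at every point, and let $T,S,\eta,\gamma>0$.
\begin{enumerate}
\item For slow thresholds and small $\e$, every path $\psi$ of duration at most $T$ with $|\psi_0|\leq S$ and $I_\e(\psi)\leq S$ lies within uniform distance $\eta$ of a path $\phi$ with $\phi_0=\psi_0$ and $I(\phi)\leq I_\e(\psi)+\gamma$.
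\item Let $\psi$ be a fixed path with $I(\psi)<\infty$. For slow thresholds and small $\e$, it lies within uniform distance $\eta$ of a path $\phi$ with $\phi_0=\psi_0$ and $I_\e(\phi)\leq I(\psi)+\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the threshold so slow that Step 2 above applies at all rational points. By \eqref{lcont}, the limit \eqref{lconv} then holds at all points.

(1) The paths in question stay in a fixed ball, by Lemmas \ref{LH}(1) and \ref{LJ}(3). Fix $P$ and $\beta<1$. For rational $x$, $H_\e(x,\cdot)\to H(x,\cdot)$ uniformly on $\beta(K_x\cap B_P)$, and $H(x,\beta p)\leq\beta H(x,p)$. Hence $\beta\ell^P(x,v)\leq\ell^P_\e(x,v)+o(1)$ uniformly in $v$. Using \eqref{lcont} for both Lagrangians and a finite net, we get
\begin{equation}\label{ucomp}
\beta^3\ell^P(x,v)\leq\ell_\e(x,v)+o(1)
\end{equation}
uniformly in $v$ and locally uniformly in $x$.

Next let $J^h_\e$ be the jump cost with a fixed $h$ in place of $\delta$. We claim the following for small $\e$: whenever $|x|\leq1/h$ and $J_\e^h(x,y)\leq1/h$, there is $y'$ with
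\[
|y'-y|\leq3h^2,\qquad J(x,y')\leq J_\e^h(x,y)+h^2 .
\]
Otherwise there are counterexamples with $(x_\e,y_\e,J^h_\e(x_\e,y_\e))\to(x,y,j)$ along a subsequence. Lemma \ref{LJ}(2) gives $\Pi_\e(x,y+B_{2h^2})\geq e^{-r(j+o(1))}$. By (L2), this ball contains a point $y''$ with $J(x,y'')\leq j$. Applying \eqref{limJ} with $x'=x_\e$ gives a contradiction.

For slow thresholds the claim holds with $h=\delta$. We apply it to the jumps of $\psi$, of which there are at most $2S/\delta$, and we take for $u$ a measurable minimizer for $\ell^P(\psi,\dot\psi-b(\psi))$. By \eqref{ucomp} this makes $\psi$ a pseudo-path for $(\ell,J)$, with cost at most $\beta^{-3}I_\e(\psi)+o(1)$ and defect at most $\beta^{-3}S/P+o(1)$. Choose $\beta$ close to $1$ and $P$ large, and apply Lemma \ref{Lsh}.

(2) By (L2), for slow thresholds $\limsup_\e J_\e(\psi_{t-},\psi_t)\leq J(\psi_{t-},\psi_t)$ at each jump of $\psi$. Put $v=\dot\psi-b(\psi)$. Since $0\leq\ell_\e^P(x,v)\leq P|v|$, dominated convergence gives $\int\ell_\e^P(\psi,v)\,dt\to\int\ell^P(\psi,v)\,dt$. So $\psi$ gives a pseudo-path for $(\ell_\e,J_\e)$ with cost at most $I(\psi)+o(1)$ and defect at most $(I(\psi)+1)/P$. Choose $P$ large and apply Lemma \ref{Lsh}.
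\end{proof}

\section{The first exit time problem in the small noise limit}

In this section Hypotheses \ref{A}--\ref{D} are in force.

\subsection{Continuity properties of the cost function}

Let $X^{0,x}$ be the flow of $b$. By Lemmas \ref{LH}(1) and \ref{LJ}(3) and Gronwall's lemma, a path on $[0,T]$ with $\phi_0=x$ and $I_\e(\phi)\leq a$ satisfies
\begin{equation}\label{cheap}
\sup_{t\leq T}|\phi_t-X^{0,x}_t|\leq C_T(a+\sqrt a).
\end{equation}
Theorem \ref{T1}(1) with small $a$ and $\gamma=a/2$ then gives
\begin{equation}\label{lln}
\sup_x\PP\Big(\sup_{t\leq T}|X^{\e,x}_t-X^{0,x}_t|>\eta\Big)\to0\qquad\text{for all }T,\eta>0.
\end{equation}

The classical proofs join nearby points at small cost. This may be impossible here. The next lemma moves the whole final piece of a path instead.

\begin{lemma}\label{Lforget}
For $S,\eta,\gamma>0$ there are $\rho,T_0>0$ such that the following holds for small $\e$. Let $\psi$ be a path on $[0,T]$ with $I_\e(\psi)\leq S$ which stays in $D^{2\eta_0}$ on $[0,T)$. Assume that $\psi_0=0$ or $T\geq T_0$. Then there is $t_0\in[0,T)$ with $T-t_0\leq T_0$ such that every $y\in B_\rho$ is the initial point of a path $\phi$ on $[t_0,T]$ with
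\[
I_\e(\phi)\leq I_\e(\psi)+\gamma,\qquad\sup_{t_0\leq t\leq T}|\phi_t-\psi_t|\leq\eta .
\]
\end{lemma}

\begin{proof}
We first show that for every $\rho>0$ the time which $\psi$ spends outside $B_\rho$ is at most a constant $C(\rho,S)$. Choose $T_1$ such that $X^{0,x}_t\in B_{\rho/2}$ for all $x\in D^{2\eta_0}$ and $t\geq T_1$. Cut $[0,T)$ into blocks of length $T_1$. By \eqref{cheap} there is $a>0$ such that, if the action on two consecutive blocks is at most $a$, then $\psi$ lies in $B_\rho$ on the second one. So $\psi$ can be outside $B_\rho$ on at most $2S/a+2$ blocks.

Let $C$ be the constant of Lemma \ref{Lsh} for the parameters $S\vee C(\rho_0,S)$ and $\min(\gamma/S,\frac12)$. It does not depend on $\rho$ or $T$. Choose $\rho$ with $3\rho\leq\min(C^{-2},\eta/C)$, and put $T_0=C(\rho,S)+1$. If $T\geq T_0$, there is $t_0\in[T-T_0,T)$ with $\psi_{t_0}\in B_\rho$. Otherwise take $t_0=0$. Once $\delta\leq\rho$, Lemma \ref{Lsh} applies to the restriction of $\psi$ to $[t_0,T]$ and gives the claim.
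\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Since $\gamma$ is arbitrary, it suffices to prove the bounds with fixed multiples of $\gamma$.

\paragraph{Step 1: positivity.}
Let $\phi$ start at $0$ and have action $a$, and put $l=\ell_\e(\phi,\dot\phi-b(\phi))$. While $\phi$ is in $B_{\rho_0}$ we have $\frac d{dt}|\phi|_*\leq-\mu|\phi|_*+C(l+\sqrt l)$, and the jumps of $\phi$ have total length at most $3\Lambda a$. Variation of constants and the Cauchy--Schwarz inequality give $|\phi_t|\leq C(a+\sqrt a)$ up to and including the exit time from $B_{\rho_0}$, with $C$ independent of $T$. For small $a$ the path therefore stays in $B_{\rho_0\wedge\eta_0}$, which does not meet $(D^c)^\eta$. So $\liminf_\e V^-_\e(\eta)>0$.

\paragraph{Step 2: the lower bound.}
Let $F\subset D^c$ be a Borel set and $v_\e=V^-_\e(F,\eta)\wedge S$. Take $T_0$ from Lemma \ref{Lforget} with precision $\eta/3$. We claim that
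\begin{equation}\label{window}
\sup_{y\in D}\PP\big(T_0<\sigma^\e(y)\leq2T_0,\ X^{\e,y}_{\sigma^\e(y)}\in F\big)\leq e^{-r(v_\e-3\gamma)} .
\end{equation}
We may assume $a:=v_\e-2\gamma>0$. Suppose that this event occurs and that $X^{\e,y}$ lies within $\eta/3$ of a path on $[0,2T_0]$ of action at most $a$. Restrict that path to $[0,\sigma^\e(y)]$ and apply Lemma \ref{Lforget} with initial point $0$. We obtain a path from $0$ which stays in $D^\eta$ before its final time, ends in $F^\eta$, and has action at most $a+\gamma<V_\e^-(F,\eta)$. This is impossible, so \eqref{window} follows from Theorem \ref{T1}(1).

The Markov property at time $(k-1)T_0$ now gives, for $k\geq1$,
\begin{equation}\label{blocks}
\PP\big(kT_0<\sigma^\e(x)\leq(k+1)T_0,\ X^{\e,x}_{\sigma^\e(x)}\in F\big)\leq\PP\big(\sigma^\e(x)>(k-1)T_0\big)\,e^{-r(v_\e-3\gamma)} .
\end{equation}
For $x\in D_0$, \eqref{lln} gives $\PP(\sigma^\e(x)\leq T_0)\to0$. Taking $F=D^c$ and summing over $k$, we find
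\[
\PP\big(\sigma^\e(x)\leq e^{r(v_\e-4\gamma)}\big)\leq o(1)+T_0^{-1}e^{-r\gamma}\to0 .
\]
This proves statement 1. For large $S$ it also gives both lower bounds in statement 2.

\paragraph{Step 3: the upper bound.}
Let $V_\e^+(\eta)$ be bounded. Take a path from $0$ which leaves $D^\eta$ with action at most $V_\e^+(\eta)+\gamma$, and stop it at its first exit. By Lemma \ref{Lforget}, each $y\in B_\rho$ starts a path of duration at most $T_0$ and action at most $V_\e^+(\eta)+2\gamma$ which ends at distance at least $2\eta/3$ from $D$. Theorem \ref{T1}(2) with precision $\eta/3$ gives
\[
\inf_{y\in B_\rho}\PP(\sigma^\e(y)\leq T_0+1)\geq e^{-r(V_\e^+(\eta)+3\gamma)} .
\]
By \eqref{lln} there is $T_1$ such that $\PP(X^{\e,y}_{T_1}\in B_\rho)\geq\frac12$ for all $y\in D$. So in each period of length $T_2=T_0+T_1+1$ the process leaves $D$ with conditional probability at least $\frac12e^{-r(V_\e^+(\eta)+3\gamma)}$. Therefore
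\begin{equation}\label{mean}
\sup_{y\in D}\EE\sigma^\e(y)\leq2T_2\,e^{r(V_\e^+(\eta)+3\gamma)} .
\end{equation}
Markov's inequality gives the upper bound in probability.

\paragraph{Step 4: the exit location.}
Summing \eqref{blocks} over all $k$ yields
\[
\PP\big(X^{\e,x}_{\sigma^\e(x)}\in F\big)\leq o(1)+\big(1+T_0^{-1}\EE\sigma^\e(x)\big)e^{-r(v_\e-3\gamma)} .
\]
By \eqref{mean} and the assumption on $F$, this tends to $0$ if $S$ is large and $\gamma$ is small.

\paragraph{Step 5: most domains.}
Let $0<\kappa<\eta\leq\eta_0$, with $\kappa$ small. We have $(D^\eta)^\kappa=D^{\eta+\kappa}$ and $((D^\eta)^c)^\kappa\subset(D^{\eta-\kappa})^c$. So statement 2, applied to $D^\eta$ with margin $\kappa$, gives
\[
V_\e^+(\eta-\kappa)-o(1)\leq r^{-1}\ln\EE\sigma_\eta^\e(x)\leq V_\e^+(\eta+\kappa)+o(1)
\]
for each fixed $\eta$. The functions $V_\e^+(\eta)$ and $r^{-1}\ln\EE\sigma_\eta^\e(x)$ are nondecreasing in $\eta$ and uniformly bounded for small $\e$. Thus the integral of $V_\e^+(\eta+\kappa)-V_\e^+(\eta-\kappa)$ over $(\kappa,\eta_0)$ is at most $C\kappa$. By dominated convergence, the upper limit of the integral in statement 3 is at most $C\kappa$. Let $\kappa\to0$. \qed

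\subsection{Proof of Theorem \ref{T3}(3) and (4)}

Lemma \ref{Lforget} reduces a path of bounded action to one of bounded duration. Together with Lemma \ref{Lcomp}(1) it gives, for slow thresholds and $\eta\leq\eta_0$,
\[
\liminf_\e V^-_\e(F,\eta)\geq V^-(F,3\eta).
\]
If $\overline V<\infty$, fix a path from $0$ which ends outside $\bar D$ and has action at most $\overline V+\gamma$. Lemma \ref{Lcomp}(2) gives $\limsup_\e V^+_\e(\eta)\leq\overline V+2\gamma$ for small $\eta$ and slow thresholds. Statement 3 now follows from Theorem \ref{T2} by taking $\eta$ and $\gamma$ small.

For the domain $D^\eta$, the numbers $\underline V$ and $\overline V$ lie between the left and right limits of the monotone function $V^+$ at $\eta$. These agree for all but countably many $\eta$.

If $D$ is the interior of $\bar D$, every point of $(D^c)^\eta$ is at distance less than $\eta$ from a point outside $\bar D$. So a path ending in $(D^c)^\eta$ can be continued to the exterior of $\bar D$. We use a segment traversed at unit speed if $\ell$ is locally bounded. In the other case we use a short piece of the flow followed by one jump. The additional action tends to $0$ with $\eta$, and hence $\overline V\leq\underline V$. \qed

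\section{Appendix}

\subsection{Proof of Lemma \ref{LH}}

(1) For $\Lambda|p|\leq1$ we have $\chi(r\la p,G\ra)\leq\Lambda^2|p|^2\chi(rw)$. With \eqref{speed} this gives the bound on $H_\e$. Therefore $|v|\leq l/s+\Lambda^3s$ for $0<s\leq1/\Lambda$, and we optimize over $s$.

\smallskip\noindent(2) Put $\theta=\beta^{1/3}$. We first show that there is $C=C(\theta)$ such that
\begin{equation}\label{elem}
e^s\chi(\theta t)\leq\theta\chi(t)+Cs^2t^2e^{Cs}\qquad\text{for all }s\geq0,\ t\in\RR .
\end{equation}
Let $C_1=(1-\ln\theta)/(1-\theta)$. On $(0,\infty)$ we have $(\ln\chi)'\geq1$. So for $t>C_1(1+s)$,
\[
e^s\chi(\theta t)\leq e^{s-(1-\theta)t}\chi(t)\leq\theta\chi(t).
\]
For the remaining $t\neq0$ consider $\Gamma(t):=\theta\chi(t)-\chi(\theta t)=\theta e^t-e^{\theta t}+1-\theta>0$. This function is of order $t^2$ at $0$, of order $1$ at $-\infty$ and of order $e^t$ at $+\infty$. Hence $\chi(\theta t)^2\leq C\,\Gamma(t)\,t^2e^{t\vee0}$, and
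\[
(e^s-1)\chi(\theta t)\leq\Gamma(t)+\frac{(e^s-1)^2\chi(\theta t)^2}{4\Gamma(t)}\leq\Gamma(t)+Cs^2t^2e^{2s+C_1(1+s)} .
\]
This proves \eqref{elem}.

We now change the momentum, the jump size and the intensity in turn. Convexity and (1) give
\[
H_\e(x,\theta^3p')\leq\theta H_\e(x,\theta^2p)+C|p'-p|^2 .
\]
Put $t=r\la p,G(y,z)\ra$. If $|p||x-y|$ is small, convexity of $\chi$ gives
\begin{align*}
\chi\big(\theta^2r\la p,G(x,z)\ra\big)&\leq\theta\chi(\theta t)+(1-\theta)\chi\Big(\frac{\Lambda|p||x-y|}{1-\theta}\,rw\Big)\\
&\leq\theta\chi(\theta t)+C|p|^2|x-y|^2\chi(rw).
\end{align*}
We integrate this against $\nu^x$. In the first term we use $\nu^x\leq e^s\nu^y$ with $s=\Lambda m|x-y|$, and then \eqref{elem}. For small $|x-y|$ we have $m^2e^{Cs}\leq3e^m$. Also $t^2\leq2\Lambda^2|p|^2\chi(rw)$. So the error in \eqref{elem} is at most $C|p|^2|x-y|^2\chi(rw)e^m$.

The Gaussian term is handled by the same convexity argument. By \eqref{speed} we obtain
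\[
H_\e(x,\theta^2p)\leq\theta^2H_\e(y,p)+C|p|^2|x-y|^2,
\]
and \eqref{Hcont} follows. For $|p|\leq P$ it gives
\[
\beta\big(\la p,v\ra-H_\e(y,p)\big)\leq\la\beta p,v\ra-H_\e(x,\beta p)+C_\beta P^2|x-y|^2,
\]
which proves \eqref{lcont}.

\smallskip\noindent(3) If $x=y$ or $l=0$, take $v'=v$. Otherwise use \eqref{lcont} with $\beta^{-1}=1+\gamma/2$ and $P=c(1\wedge\sqrt l)/|x-y|$. For a small constant $c=c(\gamma)$ it gives $\ell_\e^P(y,v)\leq(1+\gamma)l$. A minimizer $v'$ in \eqref{ellP} then satisfies $\ell_\e(y,v')\leq(1+\gamma)l$ and $|v'-v|\leq2l/P\leq2c^{-1}|x-y|(l+\sqrt l)$. \qed

\subsection{Proof of Lemma \ref{LJ}}

Since $r\delta\to\infty$, \eqref{speed} gives
\begin{equation}\label{tail}
\int_{w>\delta}e^{rw+m}\,d\nu^x\leq2\Lambda r .
\end{equation}

\noindent(1) By \eqref{tail}, $q(x,\RR^d)\leq2\Lambda re^{-r\delta}\leq e^{-r\delta/2}$. Partition $x+B_\Lambda$ into at most $C\delta^{-2d}$ cells of diameter at most $\delta^2$. On a cell $B$ we have $e^{rJ_\e(x,\cdot)}\leq1/q(x,B)$. Therefore $\int e^{rJ_\e(x,y)}q(x,dy)\leq C\delta^{-2d}$, and
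\[
\int e^{\beta rJ_\e(x,y)}q(x,dy)\leq C\delta^{-2d}e^{-(1-\beta)r\delta/2}\to0 .
\]

\noindent(2) By (1), $j\geq\delta/2$. By \eqref{tail}, the large marks with $rw+m>2rj$ have $\nu^x$-measure at most $2\Lambda re^{-2rj}\leq\frac12e^{-rj}$. Let $A$ consist of the remaining large marks with $x+G(x,z)\in B$. Then $\nu^x(A)\geq\frac12e^{-rj}$, and $w\leq2j$ and $m\leq2rj$ on $A$. Hypothesis \ref{B} gives the bound on $\nu^{x'}(A)$.

\smallskip\noindent(3) Apply (2) with $B=y+B_{\delta^2}$, and note that $\delta^2\leq2\delta j$. For $z\in A$ we have $|G(x,z)|\leq2\Lambda j$ and $|G(x',z)-(y-x)|\leq2\Lambda j|x'-x|+\delta^2$. In particular $|y-x|\leq3\Lambda j$. Some cell of $x'+B_\Lambda$ receives at least the fraction $\delta^{2d}/C$ of $\nu^{x'}(A)$ under $z\mapsto x'+G(x',z)$. Choose $z\in A$ such that $y'=x'+G(x',z)$ lies in this cell. Then
\[
J_\e(x',y')\leq(1+\gamma/2)j+r^{-1}\ln(2C\delta^{-2d}).
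\]
The last term is $o(\delta)$, hence at most $\gamma j/2$. \qed

\subsection{Proofs for Subsection \ref{examples}}\label{appex}

\begin{proof}[Proof of Proposition \ref{Pfinite}]
The convergence $L_1^\e\to0$ means that the drift, $A_\e$ and $\int(|z|\wedge1)^2d\nu_\e$ tend to $0$. So Hypotheses \ref{B} and \ref{C} hold with $w=|z|\wedge1$, $m=0$ and a larger constant, and $r_\e$ is a speed. We distinguish two cases for each $\e$.

Suppose that the large marks contribute at least $\frac12$ to \eqref{lund}. Partition them into $C\delta^{-2d}$ cells of diameter at most $\delta^2/\Lambda$. Some cell $B$ and any $z\in B$ satisfy
\[
\nu_\e(B)\geq C^{-1}\delta^{2d}e^{-r(|z|+\delta^2)}\geq e^{-2r|z|}.
\]
Hence $J_\e(x,x+G(x)z)\leq2|z|$ for all $x$. Each such jump advances by at least $|z|/\Lambda$ in the direction of $z$. Repeating it in rapid succession leaves $D^{2\eta_0}$ with bounded action.

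Otherwise write $H_\e(x,p)=H_0(G(x)p)$, and let $e$ run over the $2d$ signed coordinate vectors. Since $|z|\leq\sqrt d\max_e\la e,z\ra$, we have $\sum_eH_0(t\sqrt d\,e)\geq t^2/2$ for $t\geq1$. So there is $p$ with $|p|=t\sqrt d$ and $H_0(p)\geq t^2/(4d)$. By convexity, $u=\nabla H_0(p)$ satisfies
\[
|u|\geq t/(4d^{3/2}),\qquad\ell_\e(x,G(x)u)\leq t\sqrt d\,|u| .
\]
Fix $t$, independent of $\e$, so large that $|u|\geq2\Lambda\sup|b|$. The solution of $\dot\phi=b(\phi)+G(\phi)u$ leaves $D^{2\eta_0}$ within time $C/|u|$, again with bounded action. The last assertion follows from Theorem \ref{T2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pex}]
Take $w=c_0(\e|z|\wedge1)$ with a small constant $c_0$. For small $h$, the set $\{w\leq h\}$ equals $\{|z|\leq h'/\e\}$ with $h'=h/c_0$.

(1) Take $m=c_0|z|^\alpha$. We have
\[
H^h_\e(x,p)=\frac{\e^{-\vartheta}}r\int_{|z|\leq h'/\e}\chi(r\e\la p,z\ra)\,e^{-g(x,z)}\,dz .
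\]
In the first three lines of the table, $r=\e^{-a}$ with $a=\min(\alpha,2-\vartheta)<1$. Here $r(\e|z|\wedge1)\leq|z|^a\leq1+|z|^\alpha$, and $r\e|z|\leq(h')^{1-a}|z|^a$ on the domain of integration. Since $\chi(t)\leq t^2e^{|t|}$, we get $\Phi_\e(r)\leq Cr\e^{2-\vartheta}\leq C$. For small $h$, dominated convergence gives $H_\e^h=r\e^{2-\vartheta}(H_2+o(1))$.

In the next three lines $r\e=1$ and $\Phi_\e(r)\leq C\e^{1-\vartheta}$. The integral converges to $H_1<\infty$ if $\alpha>1$ or $p\in K_x^g$. It grows exponentially in $1/\e$ if $\alpha=1$ and $p\notin\bar K^g_x$.

In the last line $(r\e)^{\alpha/(\alpha-1)}=|\ln\e|$. Laplace's method gives $H^h_\e(x,p)=\e^{1-\vartheta-g^*(x,p)+o(1)}$ for $p\neq0$, and in the same way $\Phi_\e(r)\to0$ for small $c_0$.

This proves that $r_\e$ is a speed, and hence Hypothesis \ref{C}, as well as (L1). By Laplace's method, $\Pi_\e(x,\cdot)$ has the rate $g(x,\cdot-x)$ at speed $\e^{-\alpha}$. Since $r_\e$ either equals $\e^{-\alpha}$ or is $o(\e^{-\alpha})$, (L2) follows.

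(2) Take $m=c_0\big|\ln|z|\big|$ and put $\alpha_0=\inf\alpha$. Then $\int w^2e^m\,d\nu^x\leq C\e^{\alpha_0-c_0}$ and $\chi(rw)\leq r^2w^2\e^{-c_0}$, so $r=|\ln\e|$ is a speed. The same estimate shows that the jump part of $H_\e^h(x,p)$ tends to $0$ once $|p|h'<\alpha_0/2$. A small ball within distance $R$ of $x$ and away from $x$ has $\Pi_\e(x,\cdot)$-measure of order $\e^{\alpha(x)}$. This gives $\ell$ and $J$. The cost of a jump does not depend on its target, so the first jump of a path may as well leave $\bar D$. This gives the formula for $\overline V$.

In the first line of the table, $\sup_xJ(x,x+z)\to0$ as $z\to0$. In all other cases $\ell$ is locally bounded. Hence $\underline V=\overline V<\infty$, and \eqref{limlaw} gives the limit. It is positive by Theorem \ref{T2}(1).
\end{proof}

\paragraph{The example of Remark \ref{Rsharp}(2).}
Let $\nu$ have atoms of mass $e^{-k!}$ at $\pm k!$, $k\geq1$, and put $\Psi(p)=\int\chi(pz)\,\nu(dz)$. This function is finite exactly for $|p|<1$. Let $G$ be a Lipschitz function with values in $[g_0,1]$, with $G(0)=1$ and $G(y)=g_0$ for $|y|\geq\frac12$. Choose $0<g_0<\frac18$ with $4g_0\Psi(\frac12)\leq1$. With $w=\frac12(\e|z|\wedge1)$, $r=1/\e$ is a speed, and (L1) holds with
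\[
K_y=\{p\mid|p|G(y)<1\},\qquad H(y,p)=\Psi(G(y)p).
\]
Along $\e=2/k!$ the noise converges with $J(0,2)=2$. Hence $\limsup\e\ln\EE\sigma^\e\leq2$ along this sequence.

Along $\e=1/(k!\sqrt k)$ the noise converges with $J=\infty$ off the diagonal, so paths of finite action are continuous. For $y\geq\frac12$ the choice $p=1/(2g_0)$ gives
\[
\ell(y,v+y)\geq\frac{v+y}{2g_0}-\Psi(\tfrac12)\geq\frac v{2g_0},
\]
and the symmetric bound holds for $y\leq-\frac12$. Thus $\liminf\e\ln\EE\sigma^\e\geq\underline V\geq1/(4g_0)>2$ along this sequence, and the limit does not exist.

\begin{thebibliography}{99}\small

\bibitem{AAB} S.~R. Anugu, S.~R. Athreya, V.~S. Borkar. Small noise asymptotics for a class of jump-diffusions with heavy tails for large times. arXiv:2603.08919.

\bibitem{BS} A. Baule, P. Sollich. Exponential increase of transition rates in metastable systems driven by non-Gaussian noise. \emph{Sci. Rep.} 13 (2023).

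\bibitem{BBRZ} M. Bazhba, J. Blanchet, C.-H. Rhee, B. Zwart. Sample path large deviations for L\'evy processes and random walks with Weibull increments. \emph{Ann. Appl. Probab.} 30 (2020).

\bibitem{BM} A.~A. Borovkov, A.~A. Mogulskii. On large deviation principles in metric spaces. \emph{Sib. Math. J.} 51 (2010).

\bibitem{BDM} A. Budhiraja, P. Dupuis, V. Maroulas. Variational representations for continuous time processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 47 (2011).

\bibitem{CG} P. Catuogno, A. de Oliveira Gomes. Large deviations for L\'evy diffusions in small regime. arXiv:2207.07081.

\bibitem{De} K. Deimling. \emph{Multivalued Differential Equations}. De Gruyter, 1992.

\bibitem{DZ} A. Dembo, O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

\bibitem{DEW} P. Dupuis, R.~S. Ellis, A. Weiss. Large deviations for Markov processes with discontinuous statistics, I: General upper bounds. \emph{Ann. Probab.} 19 (1991).

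\bibitem{FK} J. Feng, T.~G. Kurtz. \emph{Large Deviations for Stochastic Processes}. AMS, 2006.

\bibitem{Fi} A.~F. Filippov. Classical solutions of differential equations with multi-valued right-hand side. \emph{SIAM J. Control} 5 (1967).

\bibitem{FW} M.~I. Freidlin, A.~D. Wentzell. \emph{Random Perturbations of Dynamical Systems}, 3rd ed. Springer, 2012.

\bibitem{Go} V.~V. Godovanchuk. Asymptotic probabilities of large deviations due to large jumps of a Markov process. \emph{Theory Probab. Appl.} 26 (1982).

\bibitem{HK} M.~G. Hahn, M.~J. Klass. Approximation of partial sums of arbitrary i.i.d.\ random variables and the precision of the usual exponential upper bound. \emph{Ann. Probab.} 25 (1997).

\bibitem{IP} P. Imkeller, I. Pavlyukevich. First exit times of SDEs driven by stable L\'evy processes. \emph{Stochastic Process. Appl.} 116 (2006).

\bibitem{IPW} P. Imkeller, I. Pavlyukevich, T. Wetzel. First exit times for L\'evy-driven diffusions with exponentially light jumps. \emph{Ann. Probab.} 37 (2009).

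\bibitem{JS} J. Jacod, A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.

\bibitem{Kr} H.~A. Kramers. Brownian motion in a field of force and the diffusion model of chemical reactions. \emph{Physica} 7 (1940).

\bibitem{LS} J. Lynch, J. Sethuraman. Large deviations for processes with independent increments. \emph{Ann. Probab.} 15 (1987).

\bibitem{GH} A. de Oliveira Gomes, M.~A. H\"ogele. The Kramers problem for SDEs driven by small, accelerated L\'evy noise with exponentially light jumps. \emph{Stoch. Dyn.} 21 (2021); arXiv:1904.02125.

\bibitem{PS} J. Pan, T. Schorlepp. Computing rare events in L\'evy-driven systems via optimal control. arXiv:2611.19481.

\bibitem{Pa} I. Pavlyukevich. First exit times of solutions of stochastic differential equations driven by multiplicative L\'evy noise with heavy tails. \emph{Stoch. Dyn.} 11 (2011).

\bibitem{RBZ} C.-H. Rhee, J. Blanchet, B. Zwart. Sample path large deviations for L\'evy processes and random walks with regularly varying increments. \emph{Ann. Probab.} 47 (2019).

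\bibitem{RW} R.~T. Rockafellar, R.~J.-B. Wets. \emph{Variational Analysis}. Springer, 1998.

\bibitem{SR} Z. Su, C.-H. Rhee. Sample-path large deviations for L\'evy processes and random walks with lognormal increments. arXiv:2410.20799.

\bibitem{WR} X. Wang, C.-H. Rhee. First-exit time analysis for truncated heavy-tailed dynamical systems. arXiv:2602.07968.

\bibitem{We} A.~D. Wentzell. \emph{Limit Theorems on Large Deviations for Markov Stochastic Processes}. Kluwer, 1990.

\end{thebibliography}

\end{document}
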